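\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\pf}{\noindent{\it Proof.--} }
\newcommand{\qd}{\hfill$\square$\medskip}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]

\begin{document}

\title{Large time asymptotics of the wave fronts volume:\\
analytic integrable Hamiltonians in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Vicente showed that the length $|S_t|$ of a wave front in the Euclidean disk grows linearly in time (see \cite{CV}). Colin de Verdi\`ere \cite{CdV} then stated the law $|S_t|\sim\lambda(A)t$ for integrable Hamiltonians on surfaces, under four genericity assumptions. The singularities of the moment map are of Morse--Bott type (A1), the frequency curve is nowhere flat (A2), and the source $A$ is in general position with respect to the singular fibres (A3) and to the invariant tori (A4).

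We treat real-analytic systems in every dimension, without any of these assumptions. The difficulty lies in the part of the front close to the singular fibres, where no normal form is available. We bound it by counting the homology classes of the trajectories (sections \ref{sec:Z} and \ref{sec:int}). This uses action-angle coordinates that are definable in an o-minimal structure (section \ref{sec:aa} and Appendix \ref{app:omin}). The rest of the front is handled by equidistribution, as in \cite{CdV} (Appendix \ref{app:ergo}).

The use of o-minimality for integrable flows goes back to Taimanov \cite{Ta}. The polynomial entropy of Morse--Bott systems was computed by Labrousse and Marco \cite{LM}. Recently Liu, Liu and Zhang \cite{LLZ} and Chen and Jiang \cite{CJ} proved that analytically integrable geodesic flows have zero topological entropy. The paper \cite{CJ} also draws on the integration of subanalytic functions, and we claim no priority for that tool. Our subject is the exact exponent and the leading coefficient for a given source. One step, Lemma \ref{lem:poly}, borrows an idea of Katz and Rogers \cite{KR}.

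Theorems \ref{th:main} and \ref{th:geo} can be summarized as follows.

\medskip
{\bf Let $H$ be an analytically integrable Hamiltonian on the cotangent bundle of an $n$-dimensional manifold, with compact regular energy shells. Then $|S_t|=O(t^{n-1}\log t)$, and this is optimal. Outside a locally finite set of energies, and for every source, $|S_t|=t^{n-1}(\Lambda_A(t)+o(1))$, where $\Lambda_A$ is a finite sum of continuous periodic functions. For geodesic flows, $|S_t|/t^{n-1}$ converges, uniformly in $A$, to an explicit continuous function $\lambda(A)$. On a surface, $|S_t|$ is bounded whenever $\lambda(A)=0$.}
\medskip

The exceptional energies and the analyticity are both needed. In section \ref{sec:log} we give a Schr\"odinger Hamiltonian on the 2-torus which satisfies (A1)--(A4) and has $|S_t|\asymp t\log t$. So Theorem 5.1 of \cite{CdV} does not hold as stated for general Hamiltonians. In section \ref{sec:smooth} we give a $C^\infty$ Morse--Bott system on a surface whose fronts grow faster than any power of $t$. At the exceptional energies we prove only the upper bound.

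\section{Wave fronts}\label{sec:wf}

Let $X$ be a real-analytic manifold of dimension $n\geq2$, with a continuous, possibly degenerate, Riemannian metric $g$. We write $\pi_X:T^\star X\to X$ for the projection and $\alpha$ for the Liouville form. Let $H$ be an analytic function without critical points on an open set $\Omega\subset T^\star X$, which is proper as a map into an open interval. We fix a compact subinterval $I$ of positive length and put
\[ M=H^{-1}(I),\qquad \Sigma_E=H^{-1}(E),\qquad \Sigma^A_E=\Sigma_E\cap T_A^\star X .\]
The Hamiltonian flow of $H$ is denoted by $\phi_t$.

We call $A$ a {\it source} at energy $E$ if $d(H_{|T^\star_AX})$ has no zero on $\Sigma_E^A$. These pairs $(A,E)$ form an open set, over which the compact $(n-1)$-manifolds $\Sigma_E^A$ form a locally trivial fibration. The wave front is $S_t=\pi_X\phi_t(\Sigma^A_E)$. Its volume is counted with multiplicity:
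\[ |S_t|=\int_{\Sigma_E^A}\Jac_g\big(d(\pi_X\circ\phi_t)\big),\]
where $\Jac_g(\ell)$ is the density $(v_1,\dots,v_{n-1})\mapsto\det\big(g(\ell v_i,\ell v_j)\big)^{1/2}$.

For $O\subset M$, we write $|S_t|_O$ for the same integral over $\Sigma^A_E\cap O$. For fixed $t$, the volume $|S_t|$ is continuous in $(A,E)$. If $O$ is open in $M$, then $|S_t|_O$ is lower semicontinuous, by Fatou's lemma.

\medskip
{\it Examples:}
\begin{enumerate}
\item {\it Geodesic flows.} Here $X$ is closed, $\Omega=T^\star X\setminus0$, and $H=\frac12\|\xi\|^2$ for an analytic Riemannian or Finsler metric, which need not be $g$. Every point is a source. The front $S_t$ at energy $c^2E$ is the front $S_{ct}$ at energy $E$.
\item {\it Schr\"odinger Hamiltonians} $H=\frac12\|\xi\|^2+V$, near a compact regular energy shell. The point $A$ is a source if $V(A)<E$.
\end{enumerate}

\section{Integrable Hamiltonian flows}\label{sec:aa}

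We assume that there is an analytic map $F=(f_1,\dots,f_n):\Omega\to\R^n$, with $f_1=H$ and $\{f_i,f_j\}=0$, whose differential has rank $n$ almost everywhere. If $H$ is given as a function of $n$ such integrals, one of them can be replaced by $H$ on each component of $\Omega$. Nothing is assumed about the singularities of $F$.

For geodesic flows we take $f_2,\dots,f_n$ homogeneous of degree $0$. This is no restriction, even if the integrals are given only near one shell. Indeed, choose a shell on which $dF$ has rank $n$ almost everywhere, and extend $f_2,\dots,f_n$ from it by homogeneity. Along that shell the $df_i$ change by multiples of $dH$, so the brackets and the rank are unchanged.

Let $\cL_E$ be the $(n-1)$-manifold of the connected components $L_\sigma\subset\Sigma_E$ of the fibres of $F$ which contain no critical point. Each $L_\sigma$ is a Lagrangian torus. Near it there are analytic action-angle coordinates $(\vartheta,p)\in\T^n\times\R^n$, with $\T=\R/\Z$, such that
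\[ d\alpha=dp\wedge d\vartheta:=\sum_j dp_j\wedge d\vartheta_j,\qquad dH=\langle\nu,dp\rangle .\]
The $p_j$ are the integrals of $\alpha$ over a basis of cycles, and $\nu$ is the frequency vector. We write $u\cdot z$ for the translation of the angles of $z$ by $u$, so that $\phi_t(z)=(t\nu(z))\cdot z$. For $w\in\R^n$, we write $\tilde w=\sum w_j\partial_{\vartheta_j}$.

\subsection{Chambers}

We embed $T^\star X$ analytically in some $\R^N$ \cite{Gr}. Since $M$ is compact, it is globally subanalytic, and so are the restrictions to $M$ of $F$, $\pi_X$, $\alpha$, the Hamiltonian fields $\vec f_i$, and $(z,t)\mapsto\phi_t(z)$ for $0\le t\le1$. The word {\it definable} refers to the structure $\R_{\rm an,exp}$; see Appendix \ref{app:omin}.

By the theorems of Hardt and Sard, $F(M)$ is the disjoint union of a compact null set $\Delta$ and of finitely many open cells $B$ of regular values. Over each $B$, the map $F$ has a globally subanalytic topological trivialization. We put $Z=F^{-1}(\Delta)$, and call the finitely many components of $M\setminus Z$ the {\it chambers}. Each chamber is a product of a cell $B$ with a torus.

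The set $Z$ is null because $F$ is a submersion almost everywhere. As $Z$ is definable, $Z\cap\Sigma_E$ is null in $\Sigma_E$ for all $E$ outside a finite set $\cE_0$.

\subsection{Definable angles}

\begin{prop}\label{prop:angles}
On each chamber $U$ there are a continuous choice of a basis of cycles of the tori, a definable map $\theta:U\to\R^n$ and a constant $C_0\ge1$ with the following properties.
\begin{enumerate}
\item On each torus, $\theta$ mod $\Z^n$ is a system of angles for this basis.
\item The maps $p$ and $\nu$ are definable and bounded, and $|\nu|\le C_0$.
\item For $t\geq0$, the vector
\[ k(z,t):=\theta(z)-\theta(\phi_tz)+t\nu(z)\]
belongs to $\Z^n$, and $|k(z,t)|\le C_0(1+t)$.
\item For geodesic flows, $\langle p,\nu\rangle=2H$ and $\langle p,\theta\rangle$ is bounded.
\end{enumerate}
\end{prop}

The map $\theta$ is not continuous. More importantly, it may be unbounded near $Z$.

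\medskip
\pf Let $\tau:B\times L\to U$ be the trivialization. Triangulate the torus $L$ subanalytically. Fix a vertex $z_0$ and edge loops forming a basis of $H_1(L,\Z)$. Join $z_0$ to each point of $L$ by an edge path, depending only on the open simplex containing the point, followed by a segment in the closure of that simplex. Transporting by $\tau$ gives globally subanalytic families of loops $\gamma_j(b)$, and of paths $c_z$ from $\tau(F(z),z_0)$ to $z$ inside the torus of $z$. Their lengths are bounded by Lemma \ref{lem:area}.

On each torus, let $\beta=(\beta_1,\dots,\beta_n)$ be the coframe dual to $\vec f_1,\dots,\vec f_n$. It is closed along the tori and globally subanalytic on $U$. Let $P(b)$ be the matrix with columns $\int_{\gamma_j(b)}\beta$. By Liouville's theorem, integration of $\beta$ identifies the torus with $\R^n/P(b)\Z^n$. Put
\[ \theta(z)=P^{-1}\int_{c_z}\beta .\]
This gives (1), with $\nu=P^{-1}e_1$ and $p_j=\int_{\gamma_j}\alpha$. All these maps are definable by the integration theorem of Appendix \ref{app:omin}. The map $p$ is bounded because the loops have bounded length.

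By (1), $k(z,t)\in\Z^n$. On $U\times[0,1]$ the map $k$ is definable and integer valued, so it takes finitely many values. The identity $k(z,t+s)=k(z,t)+k(\phi_tz,s)$ gives (3). On any one torus $\theta$ is bounded, so $\nu(z)=\lim k(z,t)/t$. This completes (2).

For geodesic flows, Euler's identity gives $\alpha(\vec f_1)=2H$ and $\alpha(\vec f_i)=0$ for $i\ge2$. Hence $\alpha$ is translation invariant on each torus, where it equals $\langle p,d\vartheta\rangle$. Thus $\langle p,\nu\rangle=2H$, and $\langle p,\theta(z)\rangle=\int_{c_z}\alpha$ is bounded. \qd

\section{The behaviour of the angles near $Z$}\label{sec:Z}

In this section a chamber $U$ is fixed. We write $|S|$ for the Lebesgue measure of a set $S\subset\R^n$, and $V_j(S)$ for the sum of the measures of its projections on the $j$-dimensional coordinate subspaces. The constants $C$ do not depend on $R,E,t,A$.

For two points $z,z'$ of the same torus of $U$, put $\delta=\theta(z)-\theta(z')$. Then
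\begin{equation}\label{eq:graph}
z'=\phi_t(z)\iff\delta+t\nu\in\Z^n ,
\end{equation}
and in that case, for $t\ge0$, we have $\delta+t\nu=k(z,t)$ and $|\delta|\le C_0(1+2t)$.

We sort the pairs by the size of $\delta$. Put
\begin{align*}
D^0(R,E,t)&=\{\delta+t\nu\ :\ z,z'\hbox{ on one torus of }U\cap\Sigma_E,\ R\le|\delta|<2R\},\\
D(R,E,t)&=D^0(R,E,t)+[0,1]^n .
\end{align*}
The number of lattice points in $D^0$ is at most $|D|$. We define $D_A\subset D$ in the same way, with the extra condition $z\in\Sigma^A_E$. All these sets form definable families.

\subsection{A set without lattice points}

Let $a=1/(4C_0)$ and let $R_0>2C_0$ be a power of $2$. From now on $R\geq R_0$. The set
\[ \Xi_R=\bigcup\big\{D^0(R,E,s)\ :\ E\in I,\ 0\le s\le aR\big\}\]
lies in the ball of radius $3R$. It {\it contains no lattice point}: otherwise (\ref{eq:graph}) would give $R\le C_0(1+2aR)<R$. By Lemma \ref{lem:dav},
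\begin{equation}\label{eq:Xi}
\big|\Xi_R+[0,1]^n\big|\le CR^{n-1}.
\end{equation}
Define
\[ v(R,E)=\frac1{aR}\int_0^{aR}|D(R,E,s)|\,ds .\]
The symplectic structure gives a gain of one power of $R$ on average over the energy.

\begin{lemm}\label{lem:avg}
We have $v(R,E)\le CR^{n-1}$ and $\int_Iv(R,E)\,dE\le CR^{n-2}$.
\end{lemm}

\pf The first bound follows from (\ref{eq:Xi}). By (\ref{eq:Xi}) and Fubini's theorem, the second will follow if we show that the area of
\[ {\cal A}=\{(s,E)\in[0,aR]\times I\ :\ k\in D(R,E,s)\}\]
is bounded independently of $R$ and of $k\in\R^n$.

Choose $z,z'$ and $u\in[0,1]^n$, as definable functions of $(R,k,s,E)$, so that $H(z)=E$ and $k=\delta+s\nu+u$. Fix $R$ and $k$. Off a null subset of ${\cal A}$, these functions are $C^1$ in $(s,E)$. In local action-angle coordinates, $z$ and $z'$ have the same actions, and their angles differ by $\delta$ mod $\Z^n$. Moreover $\langle\nu,dp\rangle=dE$, and hence $dp\wedge d\nu=0$. Therefore
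\[ z^\star d\alpha-z'^\star d\alpha=dp\wedge d\delta=-dp\wedge(\nu\,ds+s\,d\nu+du)=ds\wedge dE-dp\wedge du .\]
So $ds\wedge dE$ is the pull-back of a fixed bounded 2-form by the map $(z,z',p,u)$. This map is bounded and varies in a definable family. Its area is bounded by Lemma \ref{lem:area}. \qd

\subsection{Large times}

We pass from the times $s\le aR$ to all times by using that a Jacobian is a polynomial in time, as in the proof of the polynomial Wolff axioms \cite{KR}. Put $h(A,E)=V_{n-1}\big(\nu(\Sigma^A_E\cap U)\big)$.

\begin{lemm}\label{lem:poly}
For all $t\geq0$,
\begin{align}
|D(R,E,t)|&\le C(1+t/R)^{n-1}v(R,E),\label{eq:poly1}\\
|D_A(R,E,t)|&\le C(1+t/R)^{n-2}v(R,E)+C(R+t)^nh(A,E).\label{eq:poly2}
\end{align}
\end{lemm}

\pf Let $D'$ be $D(R,E,t)$ or $D_A(R,E,t)$. For $k\in D'$, choose definably a representation $k=\delta+t\nu+u$, and let $w(k)$ be the frequency $\nu$ occurring in it. The map $k\mapsto k+(s-t)w(k)$ sends $D'$ into $D(R,E,s)$. By Lemma \ref{lem:area}, its Jacobian $J(k,s)=\det({\rm Id}+(s-t)dw(k))$ satisfies
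\[ \int_{D'}|J(k,s)|\,dk\le C|D(R,E,s)| .\]

The map $w$ takes its values in $\nu(U\cap\Sigma_E)$. This set has dimension at most $n-1$, since $\nu$ factors through $F$. So $\det dw=0$ almost everywhere, and $J(k,s)=\sum_{j\le n-1}c_j(k)s^j$. The equivalence of norms on polynomials gives
\[ |c_j(k)|\le CR^{-j}\,\frac1{aR}\int_0^{aR}|J(k,s)|\,ds,\qquad\hbox{so that}\qquad\int_{D'}|c_j|\le CR^{-j}v(R,E).\]
Since $J(k,t)=1$, we have $|D'|\le\sum_jt^j\int_{D'}|c_j|$. This proves (\ref{eq:poly1}).

The coefficient $c_{n-1}$ is the sum of the principal minors of order $n-1$ of $dw$. Suppose $D'=D_A$, so that $w$ takes its values in $\nu(\Sigma_E^A\cap U)$. Integrate each minor over the slices of $D'$ on which the omitted coordinate is constant. By Lemma \ref{lem:area}, each slice contributes at most $Ch(A,E)$. As $D'$ has diameter $O(R+t)$, we get $\int|c_{n-1}|\le C(R+t)h(A,E)$. This proves (\ref{eq:poly2}). \qd

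\subsection{The exceptional energies}

\begin{lemm}\label{lem:exc}
There is a finite set $\cE_U\subset I$ such that, for each $E\in I\setminus\cE_U$, we have $v(R,E)\le CR^{n-1-1/n}$ for all large $R$.
\end{lemm}

\pf The function $v$ need not be definable, so we compare it with one which is. Let $\rho(R,E)$ be the supremum of the radii of the $(n-1)$-dimensional balls contained in a projection of $D^0(R,E,s)$ on a coordinate hyperplane, for some $s\in[0,aR]$. Put $\rho=0$ if there is no such ball.

The measure of $D$ is at least that of any such projection of $D^0$. So (\ref{eq:poly1}) gives $\rho^{n-1}\le Cv$. Conversely, $D^0(R,E,s)$ contains no lattice point for $s\le aR$. Parts (b) and (c) of Lemma \ref{lem:dav} then give $v\le C(1+\rho)R^{n-2}$.

Let $\cE_U$ be the definable set of those $E$ for which $\rho(R,E)\ge R^{1-1/n}$ for all large $R$. On this set, $R^{2-n}v\geq R^{1/n}/C\to\infty$. By Lemma \ref{lem:avg} and Fatou's lemma, $\cE_U$ is null, hence finite. If $E\notin\cE_U$, o-minimality gives $\rho<R^{1-1/n}$ for all large $R$, and the bound follows. \qd

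We let $\cE$ be the union of $\cE_0$ and of all the $\cE_U$. It depends neither on $A$ nor on $g$.

\begin{lemm}\label{lem:surf}
For the geodesic flow of a surface, $\delta$ is bounded. Thus $v(R,E)=0$ for all $E\in I$ once $R$ is large enough.
\end{lemm}

\pf Otherwise we can choose definably, for each large $R$, a pair $(z,z')$ with $|\delta|=R$. The resulting functions $\delta(R)/R$, $\nu(R)$, $p(R)$ are eventually continuous and have limits $e$, $\bar\nu$, $\bar p$. By Proposition \ref{prop:angles}(4), $\langle\bar p,e\rangle=0$ and $\langle\bar p,\bar\nu\rangle>0$. So $e$ and $\bar\nu$ are independent.

The continuous maps $(b,s)\mapsto R^{-1}\delta(bR)+s\nu(bR)$ send $[1,3/2]\times[0,a]$ into $R^{-1}\Xi_R$. They converge uniformly to $be+s\bar\nu$. By degree theory, $\Xi_R$ contains a disc of radius proportional to $R$, and hence a lattice point. This is a contradiction. \qd

\section{An integral formula for $|S_t|$}\label{sec:int}

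\subsection{The part of the front close to $Z$}

Fix a chamber $U$. For $k\in\R^n$, consider the set of those $z'$ for which some $z\in\Sigma^A_E\cap U$, on the same torus, satisfies $\delta+t\nu=k$. These subsets of $M$ form a definable family with parameters $(A,E,t,k)$. If $A$ is a source and $k\in\Z^n$, the set is
\[ \phi_t\big(\{z\in\Sigma^A_E\cap U:\ k(z,t)=k\}\big).\]
It has dimension at most $n-1$, so its $(n-1)$-volume is bounded, by Lemma \ref{lem:area}. Hence {\it each value of $k(\cdot,t)$ contributes a bounded amount to $|S_t|$}.

Let $R_1\ge R_0$ be a power of $2$. We count separately the values with $|\delta|<R_1$ and the others. For $O\subset U$ and $t\ge2$, this gives
\begin{equation}\label{eq:count}
|S_t|_O\le C\,\big|t\nu(\Sigma_E^A\cap O)+[-R_1,R_1+1]^n\big|+C\sum_{R_1\le R\le3C_0t}|D_A(R,E,t)| .
\end{equation}
Here and below, sums over $R$ run over the powers of $2$.

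Let $O_r=\{z\in M:\ {\rm dist}(F(z),\Delta)<r\}$, which is an open neighbourhood of $Z$ in $M$. For fixed $E$, put $N_r=\nu(\Sigma_E\cap U\cap O_r)$. Then $|N_r|=0$, and
\begin{equation}\label{eq:Nr}
V_{n-1}(N_r)\to0\qquad\hbox{as }r\to0 .
\end{equation}
Indeed, $\nu$ is a bounded definable map on the $(n-1)$-dimensional set $B\cap\{b_1=E\}$. Its $(n-1)$-Jacobian is integrable by Lemma \ref{lem:area}, and (\ref{eq:Nr}) follows by dominated convergence.

\begin{prop}\label{prop:tail}
\begin{enumerate}
\item We have $|S_t|\le Ct^{n-1}\log t$ for all $t\ge2$, all $E\in I$ and all sources $A$.
\item Let $E\in I\setminus\cE$ and $\eps>0$. There are $r>0$ and $t_0$ such that $|S_t|_{O_r}\le\eps t^{n-1}$ for all $t\ge t_0$ and all sources $A$.
\end{enumerate}
\end{prop}

\pf (1) Apply (\ref{eq:count}) with $O=U$ and $R_1=R_0$. The first term is $O(t^{n-1})$ by Lemma \ref{lem:dav}(a). Each of the $O(\log t)$ other terms is $O(t^{n-1})$, by (\ref{eq:poly1}) and Lemma \ref{lem:avg}. Summing over the chambers bounds $|S_t|_{M\setminus Z}$. For almost every $(A,E)$, the set $Z\cap\Sigma_E^A$ is null in $\Sigma^A_E$, so that $|S_t|=|S_t|_{M\setminus Z}$. The bound extends to all sources by continuity.

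(2) Apply (\ref{eq:count}) with $O=U\cap O_r$ and $R_1$ large. Lemma \ref{lem:dav}(a), inequality (\ref{eq:poly1}) and Lemma \ref{lem:exc} give
\[ t^{1-n}|S_t|_{U\cap O_r}\le C(R_1)\big(V_{n-1}(N_r)+t^{-1}\big)+CR_1^{-1/n}.\]
Choose $R_1$, then $r$ by (\ref{eq:Nr}), then $t_0$, and sum over the chambers. This proves the claim for all $A$ such that $Z\cap\Sigma^A_E$ is null in $\Sigma_E^A$. Since $E\notin\cE_0$, such sources are dense. Lower semicontinuity, at fixed $t$, extends the bound to all sources. \qd

In particular, (2) covers the sources for which $\Sigma^A_E$ lies entirely in $Z$.

\subsection{The part of the front far from $Z$}

For $z\in\Sigma^A_E\setminus Z$ and $u\in\T^n$, define a density on $T_z\Sigma^A_E$ by
\[ j(z,u)=\Jac_g\Big(v\mapsto d\pi_X\big(\widetilde{d\nu(v)}(u\cdot z)\big)\Big).\]
It is continuous, and it vanishes where the restriction of $\nu$ to $\Sigma^A_E$ has rank less than $n-1$.

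Let $\chi_r:M\to[0,1]$ be continuous functions, vanishing near $Z$, equal to $1$ outside $O_r$, and increasing as $r$ decreases. On compact subsets of a chamber, $\phi_t(z)=(t\nu(z))\cdot z$ gives $d\phi_t(v)=t\,\widetilde{d\nu(v)}+O(|v|)$. Therefore
\begin{equation}\label{eq:bulk}
t^{1-n}\int_{\Sigma^A_E}\chi_r\Jac_g\big(d(\pi_X\circ\phi_t)\big)=\int_{\Sigma^A_E}\chi_r(z)\,j(z,t\nu(z))+o(1),
\end{equation}
locally uniformly in the source $A$.

The definable set $\Sigma_E^A\setminus Z$ has finitely many components $Y$. For each of them, put
\begin{align*}
\Gamma_Y&=\{m\in\Z^n:\ \langle m,\nu\rangle\hbox{ is constant on }Y\},\\
T_Y&=\{u\in\T^n:\ \langle m,u\rangle\in\Z\hbox{ for all }m\in\Gamma_Y\}.
\end{align*}
With $du$ the Haar probability measure of $T_Y$, define
\begin{equation}\label{eq:Lambda}
\Lambda_A(t)=\sum_Y\int_Y\int_{T_Y}j(z,t\nu(z)+u)\,du .
\end{equation}

\section{The main results}

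Following \cite{CdV}, we define a density on $\cL_E$, independent of $A$, by
\[ |d\sigma|=\int_{L_\sigma}\Jac_g\big(d\pi_X\circ\widetilde{d\nu}\big)\,|d\vartheta| ,\]
and we put
\begin{equation}\label{eq:lambda}
\lambda(A)=\int_{\cL_E}N_A(\sigma)\,|d\sigma|,\qquad N_A(\sigma)=\#(\Sigma_E^A\cap L_\sigma).
\end{equation}
We say that $E$ is {\it resonant} if there are $m\in\Z^n\setminus0$ and a non-empty open subset of $\cL_E$ on which $\nu$ is an immersion and $\langle m,\nu\rangle$ is constant. For $n=2$, assumption (A2) excludes this.

\begin{theo}\label{th:main}
Let $H$ be analytically integrable, as in sections \ref{sec:wf} and \ref{sec:aa}, and let $g$ be continuous, possibly degenerate.
\begin{enumerate}
\item Uniformly in $E\in I$ and in the source $A$, we have $|S_t|=O(t^{n-1}\log t)$. This bound is attained in every dimension.
\item For $E\in I$ outside the finite set $\cE$, and for every source $A$,
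\[ |S_t|=t^{n-1}\big(\Lambda_A(t)+o(1)\big)\qquad(t\to+\infty).\]
The function $\Lambda_A$, given by (\ref{eq:Lambda}), is a finite sum of continuous periodic functions.
\item If moreover $E$ is not resonant, then $\Lambda_A$ is the constant $\lambda(A)$, which is finite.
\end{enumerate}
\end{theo}

\begin{theo}\label{th:geo}
Let $H$ generate an analytically integrable Riemannian or Finsler geodesic flow on a closed manifold $X$ of dimension $n$. Fix any $E>0$.
\begin{enumerate}
\item The function $\lambda$ is finite and continuous on $X$, and, uniformly in $A\in X$,
\[ |S_t|=\lambda(A)t^{n-1}+o(t^{n-1}).\]
\item Let $g$ be positive definite. Then $\lambda(A)>0$ if and only if the restriction of $\nu$ to $\Sigma^A_E$ has rank $n-1$ at some point of some torus $L_\sigma$.
\item Let $g$ be positive definite and $\lambda(A)=0$. Then $|S_t|=O(t^{n-2}\log t)$. If $n=2$, then $|S_t|$ is bounded.
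\end{enumerate}
\end{theo}

\begin{coro}
In the setting of Theorem \ref{th:geo}, for every $A$ there is an absolutely continuous measure $\mu_A$ on $X$, of mass $\lambda(A)$, such that $t^{1-n}|S_t\cap Q|\to\mu_A(Q)$ for every Borel set $Q$ with null boundary.
\end{coro}

\noindent{\it Proof of the Corollary.--} We argue as in \cite{CdV}. Apply the theorem to $\psi^{2/(n-1)}g$, with $\psi\geq0$ continuous. The volume measure of $S_t$, divided by $t^{n-1}$, then converges weakly. The limit is the image of the absolutely continuous measure $N_A\Jac_g(d\pi_X\circ\widetilde{d\nu})|d\vartheta|$ under the submersion $\pi_X:\Sigma_E\to X$. \qd

\section{Proofs of Theorems \ref{th:main} and \ref{th:geo}}

\subsection{General Hamiltonians}

The bound in (1) is Proposition \ref{prop:tail}(1). Its optimality is shown in section \ref{sec:log}.

For (2), let $\Lambda_{Y,r}(t)$ be the term $Y$ of (\ref{eq:Lambda}) with the factor $\chi_r(z)$ inserted. By (\ref{eq:bulk}) and Lemma \ref{lem:ergo}, the left side of (\ref{eq:bulk}) equals $\sum_Y\Lambda_{Y,r}(t)+o(1)$.

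If $\Gamma_Y$ has rank at least $2$, then $\nu_{|Y}$ has rank at most $n-2$, and $j=0$ on $Y$. If $\Gamma_Y=0$, then $\Lambda_{Y,r}$ is constant. If $\Gamma_Y=\Z m$ and $\langle m,\nu\rangle=c$ on $Y$, then $\Lambda_{Y,r}$ is a continuous function of $ct$ mod $1$. In all cases $\Lambda_{Y,r}$ is continuous and periodic, with a period independent of $r$.

Given $\eps$, take $r$ as in Proposition \ref{prop:tail}(2), and let $r'<r$. The function $\chi_{r'}-\chi_r$ is non-negative and vanishes outside $O_r$. So the non-negative periodic functions $\Lambda_{Y,r'}-\Lambda_{Y,r}$ have a sum whose upper limit at $+\infty$ is at most $\eps$. Each of them is therefore at most $\eps$ everywhere. It follows that $\Lambda_{Y,r}$ converges uniformly as $r\to0$. By monotone convergence, its limit is the term $Y$ of (\ref{eq:Lambda}). Finally,
\[ \limsup_{t\to+\infty}\Big|t^{1-n}|S_t|-\sum_Y\Lambda_{Y,r}(t)\Big|\le\eps ,\]
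and (2) follows.

For (3), suppose that $j\not\equiv0$ on $Y$. At some point, $\nu_{|Y}$ is an immersion, and $Y\to\cL_E$ is then a local diffeomorphism. Since $E$ is not resonant, $\Gamma_Y=0$. Thus $\Lambda_A=\int_{\Sigma_E^A\setminus Z}\int_{\T^n}j\,du$. The tori contained in $Z$ form a null subset of $\cL_E$, because $E\notin\cE_0$. The area formula for $\Sigma^A_E\setminus Z\to\cL_E$ now gives $\Lambda_A=\lambda(A)$. \qd

\subsection{Geodesic flows}

The statements of Theorem \ref{th:geo} are invariant under dilations, so we may assume that $E\in I\setminus\cE$.

\medskip
(1) On $\cL_E$ we have $\langle p,\nu\rangle=2E$ and $\langle\nu,dp\rangle=0$. Hence $\langle p,d\nu\rangle=0$. The image of $dp$ is $\nu^\perp$, which does not contain $p$. So $\sigma\mapsto\R p$ is a local diffeomorphism into projective space.

Where $\nu$ is an immersion, the image of $d\nu$ is $p^\perp$. At such a point, $d\langle m,\nu\rangle=0$ with $m\neq0$ forces $p\in\R m$. These critical points are therefore isolated. So $E$ is not resonant, and Theorem \ref{th:main} gives the asymptotics for each $A$.

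For the uniformity, let $A_i\to A$ and $t_i\to\infty$. Identify $\Sigma_E^{A_i}$ with $\Sigma^A_E$ by a local trivialization. Approximate $\chi_rj$ by its Fej\'er sums in $u$, uniformly in $z$ and $i$. The Fourier coefficients vanish wherever the restriction of $\nu$ is not an immersion. On the remaining set, the phases $\langle m,\nu\rangle$ with $m\ne0$ have isolated critical points. By Lemma \ref{lem:osc}, the corresponding integrals tend to $0$. So (\ref{eq:bulk}) converges to $\lambda_r(A):=\int\chi_r\int_{\T^n}j\,du$, uniformly in $A$.

With $r$ as in Proposition \ref{prop:tail}(2), we have $0\le\lambda-\lambda_r\le\eps$ on $X$. That proposition then gives the uniform convergence of $t^{1-n}|S_t|$ to $\lambda$. As a uniform limit of continuous functions, $\lambda$ is continuous.

\medskip
(2) The condition is necessary by the area formula. For the converse, recall that when the fibre Hessian of $H$ is positive definite, a Lagrangian plane carried by the flow meets the vertical plane non-trivially only at isolated times \cite{Du}. So $\pi_X$ restricted to $L_\sigma$ is a local diffeomorphism at some point. Thus $|d\sigma|>0$ wherever $\nu$ is an immersion, and the condition is sufficient.

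\medskip
(3) Suppose that $\lambda(A)=0$. By dilation, this holds at every energy. Fix $E\in I\setminus\cE_0$ and a chamber $U$. By (2) and Sard's theorem, $h(A,E)=0$.

We claim that $h(A',E)\to0$ as $A'\to A$. Indeed, for $A'$ close to $A$, the set $\nu(\Sigma^{A'}_E\cap U)$ lies in the union of $N_r$ and of a small neighbourhood of the compact set $\nu((\Sigma^A_E\cap U)\setminus O_r)$. The projections of this compact set on the coordinate hyperplanes are null. The claim follows from (\ref{eq:Nr}).

Apply (\ref{eq:count}) to $A'$, with $O=U$ and $R_1=R_0$. Its first term is at most $C(t^{n-1}h(A',E)+t^{n-2})$, and its other terms are bounded by (\ref{eq:poly2}). Keeping $t$ fixed, let $A'$ tend to $A$ through points for which $Z\cap\Sigma_E^{A'}$ is null. Writing $v_U$ for the function $v$ of the chamber $U$, we obtain
\[ |S_t|\le Ct^{n-2}\sum_U\Big(1+\sum_{R_0\le R\le3C_0t}R^{2-n}v_U(R,E)\Big)\]
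for the source $A$, with $C$ independent of $E$.

If $n=2$, the right side is bounded, by Lemmas \ref{lem:surf} and \ref{lem:avg}. In general, take $t=s/\sqrt{2E}$. The left side is then the volume of the unit speed front at time $s$, which does not depend on $E$. Integrating over $E\in I$ and using Lemma \ref{lem:avg} bounds it by $Cs^{n-2}\log s$. \qd

We do not know whether the logarithm in (3) can be removed when $n\ge3$.

\section{Examples}

\subsection{Surfaces of revolution and ellipso\"ids}

Theorem \ref{th:geo} applies to every point of every closed analytic surface of revolution, however degenerate its profile. It also applies to analytic Liouville tori, and to ellipso\"ids with distinct axes in any dimension. The poles of a sphere of revolution and the umbilics of a tri-axial ellipso\"id, which had to be excluded in \cite{CdV}, fall under part (3).

\subsection{An oscillating coefficient}

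On $X=\R^2$, take
\[ H=\tfrac12(\xi^2+x^2)+\tfrac12\eta^2+y^4,\qquad g=(1+x^2)^2(dx^2+dy^2),\qquad A=0 .\]
The first frequency is constant, the second is not, and $x=\xi\sin t$ on the front. For non-exceptional $E>0$, formula (\ref{eq:Lambda}) gives $\Lambda_A(t)=c_1+c_2\sin^2t$ with $c_1,c_2>0$. So $|S_t|/t$ need not converge at a resonant energy.

\subsection{An exceptional energy}\label{sec:log}

On $X=(\R/2\pi\Z)^{n-1}_x\times(\R/2\pi\Z)_y$, with the flat metric $g$, consider the Schr\"odinger Hamiltonian
\[ H=\tfrac12\Big(\eta^2+(2+\cos y)(|\xi|^2-1)-\sin^2y\Big).\]
It is integrable with $F=(H,\xi)$, and $E=0$ is a regular value. Let $A=(0,\pi/2)$.

\begin{prop}
At energy $0$, we have $|S_t|\asymp t^{n-1}\log t$. If $n=2$, the assumptions (A1)--(A4) of \cite{CdV} all hold.
\end{prop}

\pf Only the lower bound on $|S_t|$ has to be proved. Consider the trajectories from $A$ with $\eta>0$ and $\sigma:=1-|\xi|^2\in(0,1/2]$. On the universal cover, with $r=|x|$,
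\[ \dot r=\sqrt{1-\sigma}\,(2+\cos y),\qquad\dot y=\sqrt{\sin^2y+\sigma(2+\cos y)} .\]
Put $\ell=\log(1/\sigma)$. Each half-turn from $y=\pi/2+i\pi$ to $y=\pi/2+(i+1)\pi$ takes a time $\ell+O(1)$. The time integral of $\cos y$ over it is $(-1)^{i+1}\ell+O(1)$.

Fix a large $t$. The function $y(t,\sigma)$ increases with $\sigma$, from a value below $\pi$ to a value above $t/\sqrt2$. So for $1\le j\le t^{1/3}$ there is an increasing sequence $\sigma_j$ with $y(t,\sigma_j)=\pi/2+j\pi$. It satisfies $\log(1/\sigma_j)=t/j+O(1)$, so that $t\sigma_j=O(1)$. Hence
\[ r(t,\sigma_j)=\begin{cases}2t+O(j)&\hbox{for $j$ even,}\\ 2t-t/j+O(j)&\hbox{for $j$ odd.}\end{cases}\]
Summing over $j$, the total variation of $\sigma\mapsto r(t,\sigma)$ is at least $\frac13t\log t-O(t)$. The lifted front is invariant under rotations of $x$, and $r\ge t/\sqrt2$ on this part of it. So $|S_t|\ge ct^{n-1}\log t$ for some $c>0$.

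Now let $n=2$. The critical circles of $\xi$ on $\Sigma_0$ are given by $\eta=\partial_yH=0$. Those with $\xi=\pm1$ and $y\in\{0,\pi\}$ have $\partial_y^2H=-1$. The others have $\cos y=\sqrt3-2$ and $\partial^2_yH=\sin^2y>0$. This gives (A1). Assumptions (A3) and (A4) ask that $\Sigma^A_0$ meet the singular fibres in a countable set, and be tangent to the tori at countably many points. They hold because $\xi$ is a non-constant analytic function on the ellipse $\Sigma^A_0$.

Assumption (A2) asks that, at each point, two derivatives of the frequency curve be independent. By analyticity, it suffices to show that no family of tori has its frequencies on an affine line. We have $\nu=(\xi G/(2\pi T),\,1/T)$, with
\[ T=\oint\frac{dy}\eta,\qquad G=\oint(2+\cos y)\frac{dy}\eta .\]
So we must exclude a non-trivial relation $a_1\xi G+a_2T+a_3=0$. With $c=\cos y$, the functions $T$ and $G$ are periods on the affine curve
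\[ w^2=(1-c^2)\big(1-c^2+(1-\xi^2)(2+c)\big).\]
The quartic has simple roots at $\xi=0$. Hence $T$ and $G$ continue analytically, along a path in the complex $\xi$-plane, to even functions near $\xi=0$. Separating the odd and even parts of the relation gives $a_1G=0$ and $a_2T+a_3=0$. These identities then hold on the original family. There $G>0$, and $T\to\infty$ as $|\xi|\to1$. So $a_1=a_2=a_3=0$. \qd

For $n=2$, the fibre $\xi=1$ contains two hyperbolic orbits with different periods, $2\pi/3$ and $2\pi$. This shears the nearby tori by an amount of order $\log(1/\sigma)$. Section 6 of \cite{CdV} uses a bound for the metric in angle coordinates which is uniform up to the singular fibres, and that bound fails here.

\subsection{Smooth systems}\label{sec:smooth}

On $X=\T_x\times\R_y$, with the flat metric, take $A=(0,0)$ and
\[ H=\xi^2+K(y,\eta),\qquad K=(y+w(\eta))^2+(\eta^2-1)^2 .\]
Here $w$ is a bounded smooth function, chosen so that
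\[ K(0,1+s)=1+e^{-1/s^2}\sin e^{1/|s|}\qquad\hbox{for small }s\neq0.\]
The function $K$ is a double well composed with a symplectic shear. So (A1) holds at every energy $E>1$, and $A$ is a source for almost all of them.

For large $j$, consider the arc of $\Sigma_E^A$ on which $\xi>0$, $s>0$ and $2\pi j\le e^{1/s}\le2\pi j+\pi/2$. It lies in $\{K\ge1\}$. In the $(y,\eta)$ plane, one of its ends is on the separatrix. The other end is on an orbit of period $O(\log^2j)$ surrounding both wells. Suppose that $\log^2j\le ct$, with $c$ small. Then the image of the arc at time $t$ winds at least once around a fixed disc contained in $\{K<1\}$. So $y$ varies along it by at least the diameter of that disc. Summing over $j$ gives $|S_t|\ge e^{c'\sqrt t}$ for large $t$, with $c'>0$.

For geodesic flows, Bolsinov and Taimanov \cite{BT} found an analytic metric with $C^\infty$ integrals on a 3-manifold whose fundamental group has exponential growth. In their example $\int_0^t|S_s|\,ds$ grows exponentially, since it bounds the volume of a ball of radius $t$ in the universal cover.

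\appendix

\section{Definable sets}\label{app:omin}

The structure $\R_{\rm an,exp}$ is o-minimal, and it contains the globally subanalytic sets and the logarithm. We use the following facts from \cite{vdD,DM}.
\begin{itemize}
\item A definable subset of $\R$ is a finite union of points and intervals. A bounded definable function on a half-line is eventually continuous and has a limit.
\item In a definable family, the number of connected components is bounded, and one can choose a point in each non-empty member definably.
\item Definable maps do not raise the dimension, and are $C^1$ off a set of lower dimension. A definable subset of $\R^m$ is null if and only if its dimension is less than $m$. Its boundary is always null.
\item Globally subanalytic sets can be triangulated. A continuous globally subanalytic map is trivial over each piece of a finite partition of its image into cells (Hardt).
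\end{itemize}
We also use the {\it integration theorem} of \cite{CLR}, in the form of \cite[Theorem 1.3]{CM}. Let $f(b,s)$ be globally subanalytic, and integrable in $s$ for every $b$. Then $\int f(b,s)\,ds$ is a finite sum of products of globally subanalytic functions and logarithms of such functions. In particular, it is definable.

In the next two lemmas, the constants depend only on the family.

\begin{lemm}\label{lem:area}
Let $f:Y\to\R^N$ vary in a definable family, with $\dim Y\le d$. If $N=d$, then $\int_Y|\Jac f|\le C|f(Y)|$. For any $N$, if the images lie in a fixed ball, then the $d$-volume of $f$, counted with multiplicity, is at most $C$.
\end{lemm}

\pf For $N=d$, the regular points in a fibre of $f$ are isolated, so their number is bounded. The area formula gives the first claim. Applying it to the compositions of $f$ with the coordinate projections on $\R^d$ gives the second. \qd

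\begin{lemm}\label{lem:dav}
Let $S\subset\R^m$ vary in a definable family of bounded sets. With the convention $V_0=1$, the following hold.
\begin{itemize}
\item[(a)] For all $r>0$, we have $|S+[0,r]^m|\le C\sum_{j\le m}r^{m-j}V_j(S)$.
\item[(b)] If $S\cap\Z^m=\emptyset$, then $|S+[0,1]^m|\le C\sum_{j<m}V_j(S)$.
\item[(c)] If $S$ lies in a ball of radius $R$ and contains no ball of radius greater than $\rho$, then $|S|\le C\rho R^{m-1}$.
\end{itemize}
\end{lemm}

\pf A line meets a member of a definable family in a bounded number of intervals and points. So adding a segment of length $r$, parallel to an axis, increases the measure by at most $Cr$ times the measure of the projection along that axis. Applying this successively to $S$ and to its projections gives (a).

Part (b) follows from (a) and from the o-minimal form of Davenport's theorem \cite[Theorem 1.3]{BW}, which states that
\[ \big|\#(S\cap\Z^m)-|S|\big|\le C\sum_{j<m}V_j(S).\]

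For (c), we may assume that $0<\rho\le R$. Then $S\subset\partial S+[-\rho,\rho]^m$, and we apply (a) to the null set $\partial S$. \qd

\section{An ``ergodic'' lemma}\label{app:ergo}

We adapt the argument of \cite[Appendix B]{CdV} so as to allow resonances.

\begin{lemm}\label{lem:osc}
On a manifold, let $a_i\to a$ be densities converging in $L^1$. Let $\varphi_i\to\varphi$ be real functions converging in $C^2_{\rm loc}$, and let $t_i\to\infty$. If $d\varphi\ne0$ almost everywhere on $\{a\ne0\}$, then $\int a_i\exp(2\pi\sqrt{-1}\,t_i\varphi_i)\to0$.
\end{lemm}

\pf Up to a small error in $L^1$, replace $a_i$ by a fixed smooth density with compact support in $\{d\varphi\ne0\}$. Then integrate by parts once. \qd

\begin{lemm}\label{lem:ergo}
Let $Y$ be a connected analytic manifold and let $\nu:Y\to\R^n$ be analytic. Define $\Gamma_Y$ and $T_Y$ as in section \ref{sec:int}. Let $j(z,u)$ be a density on $Y$, continuous and compactly supported in $(z,u)\in Y\times\T^n$. Then, as $t\to\infty$,
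\[ \int_Yj(z,t\nu(z))-\int_Y\int_{T_Y}j(z,t\nu(z)+u)\,du\to0 .\]
\end{lemm}

\pf By Fej\'er's theorem, it suffices to treat $j=a(z)\exp(2\pi\sqrt{-1}\,\langle m,u\rangle)$. If $m\in\Gamma_Y$, the two integrals are equal. If $m\notin\Gamma_Y$, the second integral vanishes. In that case $\langle m,\nu\rangle$ is analytic and not constant, so its critical set is null. The first integral then tends to $0$ by Lemma \ref{lem:osc}. \qd

\end{document}
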